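\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof that Bertini's theorem fails for \texorpdfstring{$F$}{F}-rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

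\begin{abstract}
Let $k$ be an algebraically closed field of characteristic two and let $n\geq 3$. We exhibit an $n$-dimensional $F$-rational projective variety $\fX\subseteq\PP^{n+4}_k$ that has no $F$-injective hyperplane section in any projective embedding. The case $n=9$ gives a short proof of both the affine and the projective theorem of Polstra and Simpson, and $n=3$ is the smallest possible dimension. The method also gives counterexamples in every prime characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A general hyperplane section of a complex variety with rational singularities again has rational singularities. In prime characteristic, Schwede and Zhang proved the corresponding statement for $F$-pure and for strongly $F$-regular varieties \cite{SZ13}. De Stefani, Polstra, and Simpson proved it for varieties that are both $F$-rational and $F$-pure \cite{DSPS25}.

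On its own, $F$-rationality is less stable. Quinlan-Gallego, Simpson, and Singh showed that an inseparable extension of the base field can destroy it \cite{QGSS24}. Starting from their rings, Polstra and Simpson \cite{PS26} found nine-dimensional $F$-rational varieties over $\overline{\F_2}$, an affine one in $\PP^{19}$ and a projective one in $\PP^{29}$, whose general hyperplane sections are not $F$-injective. We give a short proof of their two theorems, in the following stronger form. Varieties are integral, and intersections are scheme-theoretic.

\begin{Theoremx}\label{thm:affine}
Let $k$ be an algebraically closed field of characteristic two and let $n\geq3$. There is an $n$-dimensional $F$-rational affine variety $X\subseteq\A^{n+4}_k$ with the following property. For every locally closed embedding $X\hookrightarrow\PP^N_k$, there is a dense open set $U\subseteq(\PP^N_k)^\vee$ such that $X\cap H$ is not $F$-injective, and hence not $F$-rational, for all $H\in U(k)$.
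\end{Theoremx}

\begin{Theoremx}\label{thm:projective}
For $k$ and $n$ as above, there is an $n$-dimensional $F$-rational projective variety $\fX\subseteq\PP^{n+4}_k$ with the following property. For every closed embedding $\fX\hookrightarrow\PP^N_k$ and every hyperplane $H$ not containing $\fX$, the scheme $\fX\cap H$ is not $F$-injective.
\end{Theoremx}

For $n=9$ both varieties lie in $\PP^{13}_k$, so they embed in $\PP^{19}_k$ and in $\PP^{29}_k$. Taking $k=\overline{\F_2}$ recovers the statements of \cite{PS26}; see also Remark~\ref{rem:embeddings}. The bound $n\geq 3$ is sharp. Indeed, an $F$-rational variety of smaller dimension is normal and so has finitely many singular points, and its general hyperplane section is therefore smooth.

The construction rests on one observation. Let $(A,\fm)$ be a $d$-dimensional Cohen--Macaulay local domain of characteristic two, and suppose that Frobenius sends a nonzero socle element $\eta\in H^d_\fm(A)$ back into the socle. Then $g\eta=gF(\eta)=0$ for \emph{every} nonzero $g\in\fm$, and this forces $A/gA$ not to be $F$-injective. So it suffices to find an $F$-rational variety containing a curve of such points. Ours is a hypersurface with four terms in the weighted projective space $\PP(1,1,1,2,\ldots,2)$. Its affine cone is itself $F$-rational, so $F$-rationality has to be checked at only one point.

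For comparison, the argument of \cite{PS26} requires the local equation of the hyperplane to have a special shape, and the embeddings are designed to produce that shape. In the projective case this takes a second proof of $F$-rationality by Frobenius duals, a study of three families of charts, a linear system of $2548$ monomials, and a general projection. None of these steps is needed here, and the affine theorem follows by restricting to an open set.

Several ingredients come from earlier work. From \cite[Theorems 3.1 and 3.2]{QGSS24} we take the use of Veronese subrings of hypersurfaces, the reduction of $F$-rationality to a single class by applying Frobenius to the socle, and the cancellation between two classes by means of a $p$th root. Spreading such rings out to contradict Bertini's theorem is the strategy of \cite{PS26}, and our final step with a test element is dual to the one in \cite[Lemma 4.1]{PS26}. The position of the image of Frobenius relative to the socle also matters in \cite[\S1.5.2]{Kaw26}, where $F$-purity and $F$-rationality together keep the two apart. What we add is the observation above and an equation to which it applies.

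Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:example} proves Theorems~\ref{thm:affine} and~\ref{thm:projective}. Section~\ref{sec:odd}, which is not needed for those theorems, treats odd characteristic.

\section{Preliminaries}\label{sec:prelim}

\subsection{Frobenius and tight closure}
Let $(A,\fm)$ be a $d$-dimensional Cohen--Macaulay local ring, essentially of finite type over an algebraically closed field $k$ of characteristic $p>0$. It is \emph{$F$-injective} if the Frobenius action $F$ on $H^d_\fm(A)$ is injective. If $A$ is a domain, let $0^*$ be the set of $\eta\in H^d_\fm(A)$ such that some nonzero $c\in A$ kills $F^e(\eta)$ for all $e\gg0$. This is a submodule with $F(0^*)\subseteq 0^*$, and $A$ is \emph{$F$-rational} if $0^*=0$. For a system of parameters $a_1,\ldots,a_d$, the class $[r/(a_1\cdots a_d)]$ lies in $0^*$ exactly when $r$ lies in the tight closure of $(a_1,\ldots,a_d)$.

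We quote two results of Hochster and Huneke, for $A$ a domain.
\begin{enumerate}[label=(\Roman*)]
\item\label{fact:localize} If $A$ is $F$-rational, then so is $A_\fp$ for every prime $\fp$ \cite[Theorem 4.2]{HH94}.
\item\label{fact:test} If $0\neq c\in A$ and $A_c$ is regular, then a power of $c$ is a test element \cite[Theorem 6.1]{HH94}. In particular, a power of $c$ annihilates $0^*$.
\end{enumerate}

The next two lemmas are well known. The second goes back to Fedder \cite{Fed83}.

\begin{lemma}\label{lem:cone}
Let $R$ be a standard graded domain over $k$. If $R$ is $F$-rational at its homogeneous maximal ideal, then $\Proj R$ is $F$-rational.
\end{lemma}
\begin{proof}
Let $\cO$ be the local ring of $\Proj R$ at a homogeneous prime $\fp$, and choose $\ell\in R_1\smallsetminus\fp$. Since $R_\ell=(R_\ell)_0[\ell,\ell^{-1}]$, the local map $\cO\to R_\fp$ is faithfully flat and its closed fiber is a field. By \ref{fact:localize}, $R_\fp$ is $F$-rational. Hence $\cO$ is Cohen--Macaulay, and its top local cohomology embeds in that of $R_\fp$ compatibly with Frobenius. This embedding carries $0^*$ into $0^*=0$.
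\end{proof}

\begin{lemma}\label{lem:divisor}
Let $g\in\fm$ be a nonzerodivisor. Then $H^{d-1}_\fm(A/gA)$ is the annihilator of $g$ in $H^d_\fm(A)$, and its Frobenius action is the restriction of $g^{p-1}F$.
\end{lemma}
\begin{proof}
The maps $(g^{p-1}F,F,F)$ form an endomorphism of the exact sequence $0\to A\xrightarrow{g}A\to A/gA\to0$. Apply local cohomology and use $H^{d-1}_\fm(A)=0$.
\end{proof}

\subsection{The even part of a hypersurface}
Let $p=2$ and $B=k[x,y,z,v_1,\ldots,v_r]$. Grade $B$ modulo two by declaring $x,y,z$ odd and the $v_i$ even, and write $(-)^\ev$ for even parts. Let $\fn$ be the ideal generated by the variables, and let $\pi$ be the product of all the variables. The module $E=H^{r+3}_\fn(B)$ has a $k$-basis of \v{C}ech classes
\[
\cl{\mu}:=\left[\frac{1}{\pi\mu}\right],\qquad \mu\in B\text{ a monomial}.
\]
A monomial $\nu$ acts by $\nu\cl{\mu}=\cl{\mu/\nu}$ if $\nu$ divides $\mu$, and by $\nu\cl{\mu}=0$ otherwise. Frobenius on $E$ sends $\cl{\mu}$ to $\cl{\pi\mu^2}$.

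\begin{lemma}\label{lem:socle}
Let $0\neq f\in\fn$ be even, and let $(A,\fm)$ be the local ring of $(B/fB)^\ev=B^\ev/fB^\ev$ at the origin. Then $A$ is Cohen--Macaulay, and $H^{r+2}_\fm(A)$ is the annihilator of $f$ in $E^\ev$. The socle of this module has basis $\cl{x},\cl{y},\cl{z}$, and its Frobenius action satisfies
\[
F\cl{w}=f\cl{\pi w^2}\qquad\text{for }w\in\{x,y,z\}.
\]
\end{lemma}
\begin{proof}
The \v{C}ech complex on the squares of the variables shows that the local cohomology of $B^\ev$ at the origin is the even part of that of $B$, compatibly with Frobenius; compare \cite[Theorem 3.1.1]{GW78}. Thus $B^\ev$ is Cohen--Macaulay at the origin, with top local cohomology $E^\ev$. As $\pi$ is odd, $E^\ev$ is spanned by the $\cl{\mu}$ with $\mu$ odd. Its socle is spanned by those for which $\mu$ has no nonconstant even divisor, namely $\cl{x},\cl{y},\cl{z}$. These classes are killed by $f$. Now apply Lemma~\ref{lem:divisor} to $f$.
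\end{proof}

\section{The example}\label{sec:example}

Let $k$ be algebraically closed of characteristic two and let $n\geq3$. Grade
\[
B=k[x,y,z,s,t,u_1,\ldots,u_{n-3}]
\]
by giving $x,y,z$ degree one and the other variables degree two. Put $u=u_1\cdots u_{n-3}$, so that $u=1$ when $n=3$, and consider the form of degree $2n$
\[
f=u\,(stz^2+sx^3y+txy^3)+x^{2n-3}y^3.
\]
Let $S=B/fB$, let $R=S^\ev$ be its second Veronese subring, and set $\fX=\Proj R$. The ring $R$ is generated by the six quadratic monomials in $x,y,z$ and the $n-1$ remaining variables. So $R$ is standard graded after halving degrees, and $\fX$ is a closed subscheme of $\PP^{n+4}_k$ of dimension $n$. It contains the line
\[
\Gamma=\{x=y=z=u_1=\cdots=u_{n-3}=0\}=\Proj k[s,t].
\]

\subsection{\texorpdfstring{$\fX$}{X} is \texorpdfstring{$F$}{F}-rational}

\begin{lemma}\label{lem:regular}
The ring $R$ is a domain, and $R_{xy}$ is regular.
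\end{lemma}
\begin{proof}
The polynomial $f$ is linear in $s$. The irreducible factors of the coefficient of $s$ are $tz^2+x^3y$ and the $u_i$, and none of them divides $utxy^3+x^{2n-3}y^3$. So $f$ is irreducible. In characteristic two we have
\[
s\frac{\partial f}{\partial s}+t\frac{\partial f}{\partial t}+x\frac{\partial f}{\partial x}=x^{2n-3}y^3,
\]
so $S_{xy}$ is regular by the Jacobian criterion. Since $S_{xy}=R_{xy}\oplus xR_{xy}$ is faithfully flat over $R_{xy}$, the latter is regular too.
\end{proof}

\begin{theorem}\label{thm:F-rational}
The variety $\fX$ is $F$-rational.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cone}, it suffices to treat the local ring of $R$ at the origin. Apply Lemma~\ref{lem:socle} with $\pi=xyzstu$. Each of $\pi x^2$, $\pi y^2$, $\pi z^2$ is divisible by exactly one term of $f$, and we read off
\[
F\cl{x}=\cl{tz},\qquad F\cl{y}=\cl{sz},\qquad F\cl{z}=\cl{xyz}.
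\]
Suppose that $0^*\neq0$. Then $0^*$ contains a nonzero socle element $\eta=a\cl{x}+b\cl{y}+c\cl{z}$ with $a,b,c\in k$. It therefore contains
\[
tF(\eta)=a^2\cl{z},\qquad sF(\eta)=b^2\cl{z},\qquad xyF(\eta)=c^2\cl{z},
\]
so $\cl{z}\in0^*$. Iterating the identity $\cl{z}=xyF\cl{z}$ gives
\[
\cl{z}=(xy)^{2^e-1}F^e\cl{z}\in(xy)^{2^e-1}\cdot 0^*\qquad\text{for all }e\geq1.
\]
By Lemma~\ref{lem:regular} and \ref{fact:test}, the module on the right is zero for large $e$. This contradicts $\cl{z}\neq0$.
\end{proof}

\subsection{\texorpdfstring{$\fX\cap H$}{A hyperplane section} is not \texorpdfstring{$F$}{F}-injective}

\begin{theorem}\label{thm:divisors}
Let $(A,\fm)$ be the local ring of $\fX$ at a closed point of $\Gamma$, and let $0\neq g\in\fm$. Then $A/gA$ is not $F$-injective.
\end{theorem}
\begin{proof}
We find a nonzero socle element $\eta\in H^n_\fm(A)$ with $F(\eta)=\cl{z}$.

Suppose first that the point is $[s:t]=[1:\lambda^2]$ with $\lambda\in k$, and put $T=t+\lambda^2$. The chart $D_+(s)$ has coordinate ring
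\[
R/(s-1)=\bigl(k[x,y,z,T,u_1,\ldots,u_{n-3}]/(f_1)\bigr)^\ev,\qquad f_1=u(tz^2+x^3y+txy^3)+x^{2n-3}y^3,
\]
and our point is its origin. Lemma~\ref{lem:socle}, now with $\pi=xyzTu$, gives
\[
F\cl{x}=f_1\cl{x^3yzTu}=\cl{zT},\qquad F\cl{y}=f_1\cl{xy^3zTu}=t\cl{zT}.
\]
Hence $\eta=\lambda\cl{x}+\cl{y}$ satisfies $F(\eta)=T\cl{zT}=\cl{z}$. At the remaining point $[0:1]$ we set $t=1$ instead. There $\pi=xyzsu$, and $\eta=\cl{x}$ satisfies $F(\eta)=usx^3y\cl{x^3yzsu}=\cl{z}$.

In both cases $\eta$ and $F(\eta)$ lie in the socle, so $g\eta=0$ and $gF(\eta)=0$. By Lemma~\ref{lem:divisor}, $\eta$ is a nonzero element of $H^{n-1}_\fm(A/gA)$ that is killed by Frobenius.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:affine} and~\ref{thm:projective}]
By Theorem~\ref{thm:F-rational}, both $\fX$ and its affine open subset $X=D_+(s)\subseteq\A^{n+4}_k$ are $F$-rational varieties of dimension $n$.

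Given a closed embedding $\fX\hookrightarrow\PP^N_k$, every hyperplane $H$ meets the projective curve $\Gamma$. If $H$ does not contain $\fX$, then its local equation at a closed point of $\Gamma\cap H$ is a nonzero element of the maximal ideal. So $\fX\cap H$ is not $F$-injective, by Theorem~\ref{thm:divisors}.

Given a locally closed embedding $X\hookrightarrow\PP^N_k$, let $\overline{C}$ be the closure in $\PP^N_k$ of the curve $C=\Gamma\cap X$. The hyperplanes that do not contain $X$ and that miss the finite set $\overline{C}\smallsetminus C$ form a dense open set $U$. Each $H\in U(k)$ meets $\overline{C}$, hence meets $C$, and Theorem~\ref{thm:divisors} applies again.
\end{proof}

\begin{remark}\label{rem:embeddings}
For $n=9$, linear inclusions of $\PP^{13}_k$ already give the statements of \cite{PS26}. One can also arrange that the images span $\PP^{19}_k$ and $\PP^{29}_k$. For $X\subseteq\A^{13}_k$, append the coordinates $t^2,\ldots,t^7$. For $\fX$, take thirty general quadrics on $\PP^{13}_k$. They embed $\PP^{13}_k$ because $29\geq2\cdot13+1$, and they are linearly independent on $\fX$ because $\dim_kS_4\geq30$.
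\end{remark}

\section{Odd characteristic}\label{sec:odd}

The same argument works in any characteristic if, as in \cite[Theorem 3.1]{QGSS24}, we use $p+1$ variables of degree one and the $p$th Veronese subring.

\begin{theorem}
Over any algebraically closed field $k$ of characteristic $p>0$, there is an $F$-rational projective variety of dimension $2p$ whose general hyperplane section, in any projective embedding, is not $F$-injective.
\end{theorem}
\begin{proof}
Let $B=k[x_0,\ldots,x_p,t_1,\ldots,t_p,u]$, where the $x_i$ have degree one and the other variables have degree $p$. Put $t_0=x_1\cdots x_p$ and
\[
f=\sum_{i=0}^pM_ix_i^p+t_0^{p+2},\qquad\text{where }M_i=ut_0t_1\cdots t_p/t_i.
\]
Let $R$ be the $p$th Veronese subring of $S=B/fB$. The form $f$ is linear in $u$ with coprime coefficients, so $\Proj R$ is a variety of dimension $2p$. Since $f-u\,\partial f/\partial u=t_0^{p+2}$, the ring $S_{t_0}$ is regular. It is free over $R_{t_0}$ with basis $1,x_1,\ldots,x_1^{p-1}$, so $R_{t_0}$ is regular.

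We repeat the proof of Lemma~\ref{lem:socle} with degrees taken modulo $p$. The product $\pi$ of the variables has degree $1$ modulo $p$. Hence $R$ is Cohen--Macaulay at the origin, the socle of its top local cohomology has as a basis the $\cl{x^\alpha}$ with $|\alpha|=p-1$, and $F\cl{x^\alpha}=f^{p-1}\cl{\pi^{p-1}x^{p\alpha}}$. Each term of $f^{p-1}$ is a scalar multiple of $M^\beta x^{p\beta}t_0^{(p+2)j}$ with $|\beta|+j=p-1$. Such a term contributes only if $x^\beta t_0^j$ divides $x^\alpha$, which by degrees forces $j=0$ and $\beta=\alpha$. Thus
\begin{equation}\label{eq:odd}
F\cl{x^\alpha}=\binom{p-1}{\alpha}M^\alpha\cl{\pi^{p-1}},
\end{equation}
and the multinomial coefficient is nonzero in $k$.

As $M_i=\pi/(x_0t_i)$, we have $M^\alpha\cl{\pi^{p-1}}=\cl{x_0^{p-1}t^\alpha}$, where $t^\alpha=t_0^{\alpha_0}\cdots t_p^{\alpha_p}\in R$. None of the monomials $t^\alpha$ divides another. So if $\eta\in 0^*$ is a nonzero socle element, then some $t^\alpha F(\eta)$ is a nonzero scalar multiple of $\zeta=\cl{x_0^{p-1}}$. Then $\zeta\in0^*$ and $\zeta=t_0^{p-1}F(\zeta)$, which contradicts \ref{fact:test} as before. By Lemma~\ref{lem:cone}, $\Proj R$ is $F$-rational.

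Now let $(A,\fm)$ be the local ring at the point of the chart $t_2=1$ where $t_1=\lambda^p$ and the other variables vanish. Put $T=t_1-\lambda^p$. The derivation of \eqref{eq:odd} involved only the exponents of the $x_i$, so it holds for $A$ with $\pi=x_0t_0Tt_3\cdots t_pu$. Here $M_1=\pi/(x_0T)$ and $M_2=t_1M_1$. The socle element $\eta=\lambda\cl{x_1^{p-1}}+\cl{x_1^{p-2}x_2}$ therefore satisfies
\[
F(\eta)=(\lambda^p-t_1)\cl{x_0^{p-1}T^{p-1}}=-\cl{x_0^{p-1}T^{p-2}}.
\]
The ideal $\fm$ is generated by $T,t_3,\ldots,t_p,u$ and the monomials of degree $p$ in the $x_i$. The class $F(\eta)$ is killed by $T^{p-1}$ and by each generator other than $T$, hence by $\fm^{p-1}$. By Lemma~\ref{lem:divisor}, $A/gA$ is not $F$-injective for any $0\neq g\in\fm$. As $\lambda$ varies these points form a curve, which a general hyperplane meets.
\end{proof}

\end{document}
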